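\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ton}{\theta^{\mathrm{on}}}
\newcommand{\tout}{\theta^{\mathrm{out}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\tQ}{\mathtt{Q}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\mr}{\mathsf{r}}

\begin{document}

\title[Kostant's problem beyond fully commutative permutations]
{Kostant's problem beyond fully commutative permutations:
counterexamples to three conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

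\begin{abstract}
K{\aa}hrstr{\"o}m's conjectural combinatorial answer to Kostant's problem is known
to be correct for permutations whose shape has at most two rows. We show that it
fails for three rows, and that it fails in $S_n$ for every $n\geq 10$.
We also disprove the asymptotic shape conjecture of Mackaay, Mazorchuk and Miemietz
and the indecomposability conjecture of Kildetoft and Mazorchuk.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

A module over a complex reductive Lie algebra is called {\em Kostant positive} if
all of its adjointly finite linear endomorphisms come from the universal enveloping
algebra. Kostant's problem, see \cite{Jo}, is to decide which simple modules have
this property. We consider it for the simple modules $L_w$, where $w\in S_n$, in
the principal block of category $\cO$ in type $A$.

K{\aa}hrstr{\"o}m conjectured that, for an involution $d$, the module $L_d$ is
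Kostant positive exactly when its non-zero images $\theta_xL_d$ under the
indecomposable projective functors are pairwise different, either as modules or
in the Grothendieck group. The main theorem of Mackaay, Mazorchuk and Miemietz
in \cite{MMM} proves this, and makes the answer explicit, for fully commutative
involutions. These are the involutions whose Robinson--Schensted shape has at most
two rows. Later work treats the ranks $n\leq 7$ and two families of shapes with
three rows, see Subsection~\ref{s3.2}.

Our main result, Theorem~\ref{main}, settles the general conjecture in the
negative. The involution
\[
d=(1,6)(2,7)(4,9)(5,10)\in S_{10},
\]
which has shape $(4,4,2)$, satisfies all of K{\aa}hrstr{\"o}m's conditions but is
Kostant negative. Thus the bound of two rows in \cite{MMM} is optimal. Moreover,
all non-zero $\theta_xL_d$ are indecomposable. Therefore $d$ is also a
counterexample to the criterion stated in \cite[Theorem~8.16]{KMM}, whose proof
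has a gap and whose general validity is left open in \cite{KoM}.

Two further conjectures recorded in \cite{MMM} also turn out to be false.
\begin{itemize}
\item It is conjectured there that, if the first row of a shape grows while the
other rows are fixed, then the proportion of Kostant positive elements tends to
$1$. By Theorem~\ref{asym}, for the shapes $(n-4,2,2)$ this proportion is
asymptotically at most $\frac12$. For $(n-2k,k,k)$, the corresponding bound tends
to $0$ as $k$ grows.
\item It is conjectured in \cite{KiM} that $\theta_xL_y$ is always indecomposable
or zero in type $A$. By Theorem~\ref{dec}, this fails for all $n\geq 135$.
\end{itemize}

The proof of the main result has three ingredients.
\begin{itemize}
\item A duality which exchanges the roles of the functor and the module. It reduces
K{\aa}hrstr{\"o}m's conditions for $d$ to a question about one translation functor.
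\item The description of the dual canonical basis for $\mathfrak{gl}_4$ due to
Berenstein and Zelevinsky. It turns this question into a table with ten lines.
\item An obstruction to Kostant positivity in degree one. An isomorphism
$\theta_xL_d\cong\theta_yL_d$ is a map of degree zero which is not induced by a
natural transformation. We construct a surjection of degree one with the
same defect.
\end{itemize}
All calculations in this paper are done by hand. Theorem~\ref{dec}, and only this
theorem, uses the counterexample to the 0-1 conjecture from \cite{MW}.

\section{Category $\cO$ preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

We use $\mathfrak{g}=\mathfrak{gl}_n(\mathbb{C})$, which has the same principal
block $\cO_0$ and the same Kostant problem as $\mathfrak{sl}_n$. Let $W=S_n$, with
simple reflections $s_i$ and longest element $w_0$. Put $L_w=L(w\cdot 0)$. We write
$\tP_w$ and $\tQ_w$ for the insertion and recording tableaux of $w$, and
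$\Des_L(w)$ and $\Des_R(w)$ for its descent sets. The {\em row word} of a standard
tableau has as its $j$-th letter the number of the row containing $j$.

The Kazhdan--Lusztig pre-orders $\leq_L$ and $\leq_R$ are normalized so that the
identity is minimal. Left cells are the fibers of $\tQ$ and right cells are the
fibers of $\tP$. Elements of the same shape which are comparable for $\leq_R$ lie
in the same right cell. We denote by $\mu(x,y)$ the symmetric Kazhdan--Lusztig
$\mu$-function, see \cite{KL}.

\subsection{Projective functors}\label{s2.2}

Let $\theta_x$ be the indecomposable projective endofunctor of $\cO_0$ which sends
the dominant Verma module to the projective cover of $L_x$, see \cite{BG}. By
\cite[Lemma~12]{MM},
\begin{equation}\label{nonzero}
\theta_xL_w\neq 0\quad\Longleftrightarrow\quad x\leq_R w^{-1}.
\end{equation}
The basis of Verma modules identifies the Grothendieck group of $\cO_0$ with
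$\mathbb{Z}W$. Then $[L_w]=\hat C_w$ and $[\theta_xL_w]=\hat C_wC_x$, where $C_x$ and
$\hat C_w$ are the Kazhdan--Lusztig basis and its dual, specialized at $1$.

Let $\mathbf{KM}(x,y)$ stand for the assertion that $\theta_xL_y$ is indecomposable
or zero. By \cite[Proposition~2 and Equation~(12)]{CMZ}, this assertion depends on
$y$ only through its left cell, and
\begin{equation}\label{kmdual}
\mathbf{KM}(x,y)\quad\Longleftrightarrow\quad\mathbf{KM}(y^{-1}w_0,w_0x^{-1}).
\end{equation}
Hence it depends on $x$ only through its right cell.

\subsection{Graded lift}\label{s2.3}

We use the Koszul grading on $\cO_0$ and the standard graded lifts of $L_w$ and
$\theta_x$, see \cite{So,St}. The graded modules $\theta_xL_w$ are self-dual. A
graded lift of an indecomposable module is unique up to shift, so two self-dual
lifts of it are isomorphic. If $s\in\Des_R(w)$, then $\theta_sL_w$ has top $L_w$ in
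degree $-1$. For $x\neq y$, Soergel's Hom formula, see \cite{So2}, shows that
natural transformations $\theta_x\to\theta_y$ live in positive degrees, and that
those of degree one form a space of dimension $\mu(x,y)$.

\subsection{Singular blocks}\label{s2.4}

For a word $a_1\dots a_n$ in the letters $1,\dots,m$, consider the simple module $L$
with highest weight $(1-a_1,\dots,n-a_n)$. Let $\tT(L)$ be the semistandard tableau
obtained by row insertion of $a_n,\dots,a_1$. Its shape will be called the
{\em type} of $L$. The words of a given content $\nu$ index the simple objects of a
block $\cO_\nu$. The content $(1^n)$ gives $\cO_0$, and $\tT(L_w)$ is the transpose
of $\tQ_w$.

Let $W_\nu$ be the Young subgroup for $\nu$ and $w_\nu$ its longest element. We have
the biadjoint translation functors $\ton_\nu:\cO_0\to\cO_\nu$ and
$\tout_\nu:\cO_\nu\to\cO_0$, with $\tout_\nu\ton_\nu\cong\theta_{w_\nu}$. The module
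$\ton_\nu L_w$ is zero unless $w$ is longest in $wW_\nu$. The remaining $w$ give
each simple object of $\cO_\nu$ exactly once, and $\tT(L_w)$ is then the
standardization of $\tT(\ton_\nu L_w)$. The functor $\tout_\nu$ is injective on
Grothendieck groups. By adjunction, it preserves the property of having a simple top.

\subsection{The categorical action}\label{s2.5}

The sum of the $\cO_\nu$ carries biadjoint projective functors $E_i$ and $F_i$, for
$1\leq i<m$, together with their divided powers. They make its complexified
Grothendieck group into the $\mathfrak{gl}_m$-module $(\mathbb{C}^m)^{\otimes n}$,
with the Verma modules as the standard basis. Here $F_i$ changes a letter $i$ to
$i+1$, and $E_i$ does the opposite. We need two known facts. For the first, see
\cite[Proposition~5.20]{CR} and \cite[Chapter~4]{BK}. The second is a form of the
Kazhdan--Lusztig theorem, see \cite{Br}, \cite[Chapter~4]{BK} and
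\cite[Chapter~27]{Lu}.

\begin{enumerate}[(F1)]
\item Let $L$ be simple, and let $r$ be maximal with $E_i^rL\neq0$. For $k\leq r$,
the module $E_i^{(k)}L$ has isomorphic simple top and socle $\tilde e_i^kL$, of
composition multiplicity $\binom rk$. It is simple for $k=r$. The same holds for
$F_i$ and $\tilde f_i$. These operators define a crystal, and $L\mapsto\tT(L)$
identifies each connected {\em component} with the usual crystal of semistandard
tableaux of one shape. For $m\geq n$, the components meet $\cO_0$ in the right cells.
\item If $\theta$ is a projective functor, then each composition factor of
$\theta L$ either lies in the component of $L$ or has strictly smaller type in the
dominance order. A component of type $\lambda$ spans a subquotient of the
Grothendieck group which is the simple module $V(\lambda)$. The simple objects of
the component form the dual canonical basis of $V(\lambda)$.
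\end{enumerate}

By (F2) and adjunction, {\em every simple submodule and every simple quotient of
$\theta L$ lies in the component of $L$}. We will use this repeatedly.

\section{Kostant's problem}\label{s3}

\subsection{The conjectures}\label{s3.1}

We call $w$ Kostant positive if $U(\mathfrak{g})$ surjects onto the algebra
$\mathcal{L}(L_w,L_w)$ of adjointly finite endomorphisms of $L_w$. Otherwise we call
$w$ Kostant negative.

\begin{conjecture}[K{\aa}hrstr{\"o}m, see {\cite[Conjecture~1.2]{KMM}}]\label{cK}
For an involution $d\in S_n$, the following are equivalent.
\begin{enumerate}
\item\label{K1} The element $d$ is Kostant positive.
\item\label{K2} The non-zero modules $\theta_xL_d$, where $x\in S_n$, are pairwise
non-isomorphic.
\item\label{K3} These modules have pairwise different classes in the graded
Grothendieck group.
\item\label{K4} These modules have pairwise different classes in the ungraded
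Grothendieck group.
\end{enumerate}
\end{conjecture}

Condition \eqref{K4} implies both \eqref{K2} and \eqref{K3}.

\begin{conjecture}[{\cite[Section~6.9]{MMM}}]\label{cA}
Fix a partition $\lambda$. Among the elements of $S_n$ of shape
$(n-|\lambda|,\lambda_1,\lambda_2,\dots)$, the proportion of Kostant positive ones
tends to $1$ as $n\to\infty$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~2]{KiM}}]\label{cI}
The assertion $\mathbf{KM}(x,y)$ holds for all $x,y\in S_n$.
\end{conjecture}

\subsection{Known results}\label{s3.2}

The results closest to ours are the following.
\begin{itemize}
\item Kostant positivity is constant on left cells, see \cite[Theorem~61]{MS}. So is
Condition~\eqref{K2}, see \cite[Subsection~5.4]{CM3}.
\item An element $w$ of a Young subgroup $W_\nu$ is Kostant positive for the Levi
subalgebra if and only if $ww_\nu w_0$ is Kostant positive for $\mathfrak{g}$, see
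\cite[Theorem~1.1]{Ka}.
\item All three conjectures hold for shapes with at most two rows, see \cite{MMM}
and \cite{KoM}.
\item Kostant's problem is solved, and Conjecture~\ref{cI} holds, for $n\leq7$, see
\cite{KMM,CM2}, and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$, see \cite{CM5}. The
latter paper proves Conjecture~\ref{cA} for both of these families and
Conjecture~\ref{cK} for the first one.
\item Almost all permutations are Kostant negative, see \cite{CM1}, and negativity
is inherited from consecutive patterns, see \cite{CM4}.
\item By \cite[Proposition~8.14]{KMM}, Condition~\eqref{K1} implies both
Condition~\eqref{K2} and $\mathbf{KM}(x,d)$ for all $x$. The converse is stated in
\cite[Theorem~8.16]{KMM}, but Venturini found a gap in its proof. Ko and Mazorchuk
\cite{KoM} prove the converse for the shapes and ranks listed above.
\end{itemize}

\subsection{An obstruction in degree one}\label{s3.3}

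\begin{lemma}\label{obstr}
Let $s$ and $t$ be commuting simple reflections, and let $x,y\in W$ satisfy
$s\in\Des_L(x)\setminus\Des_L(y)$ and $t\in\Des_L(y)\setminus\Des_L(x)$. If there is
a non-zero homomorphism $\theta_xL_w\to\theta_yL_w$ of degree one, then $w$ is
Kostant negative.
\end{lemma}

\begin{proof}
Suppose that $w$ is Kostant positive. For finite dimensional modules $V$ and $V'$,
we have
\[
\Hom_{\mathfrak g}(V\otimes L_w,V'\otimes L_w)\cong
\big(V^*\otimes V'\otimes\mathcal{L}(L_w,L_w)\big)^{\mathfrak g}.
\]
By complete reducibility, every element of this space lifts to
$(V^*\otimes V'\otimes U(\mathfrak g))^{\mathfrak g}$, and so is the value of a
natural transformation. Passing to direct summands and to homogeneous components,
we get a non-zero natural transformation $\theta_x\to\theta_y$ of degree one. Hence
$\mu(x,y)\neq0$. By symmetry, we may assume that $x<y$ in the Bruhat order. Then
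$y=tx$ by \cite[(2.3.e)]{KL}. As $s$ and $t$ commute, this gives $s\in\Des_L(y)$, a
contradiction.
\end{proof}

\section{Tableaux and the dual canonical basis}\label{s4}

\subsection{Codes and moves}\label{s4.1}

The {\em code} of a simple module $L$ is the sequence $(c_1,c_2,\dots)$, where $c_j$
is the set of columns of $\tT(L)$ which contain $j$. We write sets without braces.
The code of $L_w$ is the row word of $\tQ_w$. A simple module is determined by its
component and its code.

In terms of codes, the crystal rule reads as follows. Disregard $c_j\cap c_{j+1}$,
list the other elements of $c_j\cup c_{j+1}$ in increasing order, and regard those
of $c_{j+1}$ as opening brackets and those of $c_j$ as closing brackets. The highest
non-vanishing divided power of $E_j$ puts all unmatched elements into $c_j$. That
of $F_j$ puts them into $c_{j+1}$.

We use codes only for tableaux with at most three columns, and need the following
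instances of this rule:
\[
\begin{array}{ll}
\ms_j:&(c,c')\mapsto(c',c)\ \text{ if }c\subsetneq c'\text{ or }c'\subsetneq c,
\qquad (13,2)\mapsto(3,12);\\[1mm]
\mm_j:&(p,q)\mapsto(pq,\varnothing)\ \text{ for single columns }p<q;\\[1mm]
\mr_j:&(12,13)\mapsto(1,123),\quad(12,23)\mapsto(2,123),\quad(13,23)\mapsto(3,123).
\end{array}
\]
These {\em moves} act on the positions $j$ and $j+1$. Whenever a set $\varnothing$
or $123$ is created, we shift it past all non-empty sets to its right, using moves
$\ms$, and omit it from the notation. By (F1), a sequence of moves is realized by a
projective functor which sends the given simple module to a simple module. This
functor depends only on the sequence of moves and on the initial content.

\begin{lemma}\label{ident}
Let $\theta:\cO_0\to\cO_\nu$ be a projective functor. Let $u\in W$ be such that
$\theta L_u\neq0$ and the type of $L_u$ is a rearrangement of $\nu$. Then there is
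$x\in W$ with $\tP_x=\tQ_u$ and the following property: if $\theta L_w$ has simple
top, then $\theta_xL_w$ is either zero or isomorphic to $\tout_\nu\theta L_w$.
For such $w$, the assertion $\mathbf{KM}(x',w)$ holds whenever $\tP_{x'}=\tQ_u$.
\end{lemma}

\begin{proof}
Choose a summand $\theta_x$ of $\tout_\nu\theta$ with $\theta_xL_u\neq0$. Then
$x\leq_Ru^{-1}$ by \eqref{nonzero}. Also $w_\nu\leq_Lx$, since $\tout_\nu$ is a
summand of $\theta_{w_\nu}\tout_\nu$. The elements $w_\nu$ and $u$ have the same
shape. Hence $x$ has this shape too, and $x\sim_Ru^{-1}$. If $\theta L_w$ has simple
top, then so does $\tout_\nu\theta L_w$, and $\theta_xL_w$ is a direct summand of
this indecomposable module. The last claim follows from Subsection~\ref{s2.2}.
\end{proof}

The hypothesis on $u$ holds if $\theta$ is a sequence of moves which takes the code
of $L_u$ to a code consisting of the sets $1$ and $12$ only.

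\subsection{Results of Berenstein and Zelevinsky}\label{s4.2}

Take a generic $4\times4$ matrix with columns $u_1,\dots,u_4$. For
$\varnothing\neq J\subset\{1,2,3,4\}$, let $p_J$ be its minor on the first $|J|$
rows and the columns in $J$. These minors generate the $\mathfrak{gl}_4$-module
$\bigoplus_\lambda V(\lambda)$. On it, $E_i$ acts as the derivation
$u_{i+1}\mapsto u_i$ and $F_i$ as the derivation $u_i\mapsto u_{i+1}$. Put
$\Omega=p_2p_{134}-p_1p_{234}$. By \cite{BZ}, the dual canonical basis consists of
those monomials in $\Omega$ and the $p_J$ which contain none of the following
fifteen products:
\begin{equation}\label{pairs}
\begin{gathered}
p_2p_{13},\ \ p_2p_{14},\ \ p_2p_{134},\ \ p_3p_{14},\ \ p_3p_{24},\ \ p_3p_{124},
\ \ p_{13}p_{24},\ \ p_{13}p_{124},\\
p_{23}p_{124},\ \ p_{23}p_{134},\ \ p_{24}p_{134},\ \
\Omega p_{13},\ \ \Omega p_{14},\ \ \Omega p_{23},\ \ \Omega p_{24}.
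\end{gathered}
\end{equation}
The tableau of a basis monomial without $\Omega$ is obtained by placing the columns
$J$ side by side and sorting each row. Indeed, highest divided powers act factor by
factor, so the entries not exceeding $k$ fill the shape with column lengths
$|J\cap\{1,\dots,k\}|$.

\section{Main result}\label{s5}

\subsection{Formulation of the main result}\label{s5.1}

\begin{theorem}\label{main}
Let $d=(1,6)(2,7)(4,9)(5,10)\in S_{10}$.
\begin{enumerate}[$($a$)$]
\item\label{ma} The non-zero modules $\theta_xL_d$ have pairwise different classes
in the ungraded Grothendieck group.
\item\label{mb} The element $d$ is Kostant negative.
\item\label{mc} Every non-zero module $\theta_xL_d$ is indecomposable.
\end{enumerate}
In particular, Conditions \eqref{K2}, \eqref{K3} and \eqref{K4} of
Conjecture~\ref{cK} do not imply Condition~\eqref{K1}, even when they are assumed
together with indecomposability.
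\end{theorem}

\begin{corollary}\label{alln}
For every $n\geq10$, the group $S_n$ contains a Kostant negative involution which
satisfies \eqref{K2}. For even $n$, it can be chosen to satisfy \eqref{K3} and
\eqref{K4} as well.
\end{corollary}

The row word of $\tQ_d$ is $1121132232$. The element $d$ commutes with $w_0$, so
$d':=dw_0$ is also an involution. In one-line notation,
\[
d=6,7,3,9,10,1,2,8,4,5\qquad\text{and}\qquad d'=5,4,8,2,1,10,9,3,7,6.
\]
We fix the contents $N=(2,3,3,2)$ and $M=(4,2,0,4)$ and the functor
\[
\Theta=E_2E_1^{(2)}F_3^{(2)}:\cO_N\to\cO_M.
\]

\subsection{Auxiliary lemmata}\label{s5.2}

The first lemma is the decategorified form of the Koszul--Ringel duality
from \cite{Ma}.

\begin{lemma}\label{dual}
There is an additive automorphism of $\mathbb{Z}W$ which sends $[\theta_xL_w]$ to
$\pm[\theta_{w^{-1}w_0}L_{w_0x^{-1}}]$, for all $x,w\in W$.
\end{lemma}

\begin{proof}
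Let $\tau(y)=(-1)^{\ell(y)}y$. The inversion formula \cite[Theorem~3.1]{KL} gives
$\hat C_w=\pm w_0\tau(C_{w_0w})$ and $C_x=\pm\tau(\hat C_{xw_0})w_0$. Thus
$\tau(w_0\hat C_wC_xw_0)=\pm C_{w_0w}\hat C_{xw_0}$. Now apply the anti-automorphism
$y\mapsto y^{-1}$.
\end{proof}

The signs are harmless, since the class of a non-zero module is never the negative
of the class of a module.

\begin{lemma}\label{small}
The functors $\theta_{d'}$ and $\Theta\ton_N$ have the same kernel on the
Grothendieck group of $\cO_0$.
\end{lemma}

\begin{proof}
Let $e_N$ and $e_M$ be the averaging idempotents of $W_N$ and $W_M$. We first show
that $C_{d'}$ is a positive multiple of $e_Ne_Me_N$.

Let $A_2\subset A_5\subset A_8$ be the standard partial flag in $\mathbb{C}^{10}$,
where subscripts denote dimensions. Consider the variety of pairs of flags $(G,A')$
such that
\[
A_2\subset G_4\subset A_5\subset G_6\subset A_8
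\quad\text{and}\quad
A'_2\subset G_4\subset A'_5\subset G_6\subset A'_8.
\]
It is an iterated Grassmannian bundle of dimension $2+2+4+1+4=13$. Let $\pi$ be the
map which forgets $G$. If $A'_5\neq A_5$, then $G_4=A_5\cap A'_5$ and
$G_6=A_5+A'_5$, so $\pi$ is birational onto its image. This image is a Schubert
variety. It contains the coordinate flag of $d'$, whose cell has dimension
$\ell(d')-\ell(w_N)=21-8=13$. So it is the Schubert variety of $d'$.

Consider the stratum where $A'_5=A_5$, $\dim(A_2\cap A'_2)=i$ and
$\operatorname{codim}(A_8+A'_8)=j$. Over it, the fiber of $\pi$ is
$\mathbb{P}^i\times\mathbb{P}^j$. The stratum has codimension
$1+i(i+1)+j(j+1)>2(i+j)$. Hence $\pi$ is a small resolution. The coefficient of $y$
in $C_{d'}$ is therefore the Euler characteristic of the fiber over the coordinate
flag of $y$, which is the number of coordinate flags $G$ in this fiber. Up to a
positive constant, this is the coefficient of $y$ in $e_Ne_Me_N$.

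The functor $\tout_M\Theta\ton_N$ sends the class of the dominant Verma module to
the sum of the elements of $W_NW_M$. So it acts as right multiplication by a positive
multiple of $e_Ne_M$. Finally, right multiplications by $e_N$ and $e_M$ are
orthogonal projections of $\mathbb{Q}W$. Thus $(he_Ne_Me_N,h)=\|he_Ne_M\|^2$ for all
$h\in\mathbb{Q}W$, and the claim follows.
\end{proof}

The next lemma is a standard consequence of the star operations of
\cite[Section~4]{KL}. Similar arguments are used in \cite{CM2,CM5}.

\begin{lemma}\label{star}
Let $s$ and $t$ be adjacent simple reflections. Assume that both $\Des_R(w)$ and
$\Des_L(x)$ contain $s$ but not $t$. Let $w^*\in\{ws,wt\}$ be the element which has
$t$ but not $s$ as a right descent, and define ${}^*x\in\{sx,tx\}$ similarly on the
left. Then $\hat C_wC_x=\hat C_{w^*}C_{{}^*x}$. Moreover, $w^*\sim_Rw$ and
${}^*x\sim_Lx$.
\end{lemma}

\begin{proof}
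The last claim is part of the theory of star operations. That theory also shows that
$C_sC_{{}^*x}-C_x$ is a sum of elements $C_z$ with $t\in\Des_L(z)$, and that
$\hat C_wC_s-\hat C_{w^*}$ is a sum of elements $\hat C_z$ with $t\notin\Des_R(z)$.
By \eqref{nonzero}, both sides of the claimed identity equal $\hat C_wC_sC_{{}^*x}$.
\end{proof}

\subsection{The action of $\Theta$}\label{s5.3}

Let $f$ be a basis monomial of weight $N$. The value of $\Theta f$ at
$(u_1,u_2,u_4)=(a,b,c)$ is the coefficient of $\xi\eta$ in
$f(a,\,a+\xi b,\,c+\eta b,\,c)$. We will evaluate at
\[
a=(1,0,0,0),\qquad b=(B,X,-D,0),\qquad c=(1,1,0,0),\qquad\text{where }B=X+Y.
\]
The generators then become
\[
\begin{gathered}
p_1=p_4=p_{14}=1,\qquad p_2=1+\xi B,\qquad p_3=1+\eta B,\\
p_{13}=1+\eta X,\qquad p_{24}=1+\xi Y,\qquad p_{23}=1+\xi Y+\eta X,\\
p_{12}=\xi X,\quad p_{123}=p_{124}=\xi D,\quad p_{34}=\eta Y,\quad
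p_{134}=p_{234}=\eta D,\quad\Omega=\xi\eta BD.
\end{gathered}
\]

Given a weight $(n_1,n_2,n_3,n_4)$, define a monomial $R_k$ as follows. In the word
$1^{n_1}2^{n_2}\,|\,3^{n_3}4^{n_4}$, join the $k$ letters on either side of the bar
by nested arcs. Take a factor $p_{ij}$ for each arc from $i$ to $j$, and a factor
$p_i$ for each remaining letter $i$.

\begin{proposition}\label{table}
The basis monomials $f$ of weight $N$ with $\Theta f\neq0$ are the monomials
$f=gR_k$ listed below, where the weight of $R_k$ is determined by $g$.
\[
\begin{array}{r|l|l|l|l}
 &g&k&\text{type}&\text{value of }\Theta f\\\hline
1&1&0,1,2&(10-k,k)&9B^2,\ \ 6B^2,\ \ 3B^2+2XY\\
 & &3,4,5& &6XY\\
2&p_{12}&0,\dots,3&(9-k,k+1)&X(3X+(3-k)Y)\\
3&p_{34}&0,\dots,3&(9-k,k+1)&Y(3Y+(3-k)X)\\
4&p_{123}&0,\dots,3&(8-k,k+1,1)&D(2X+\max(2-k,0)Y)\\
5&p_{234}&0,\dots,3&(8-k,k+1,1)&D(2Y+\max(2-k,0)X)\\
6&p_{12}p_{34}&0,\dots,3&(8-k,k+2)&XY\\
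7&p_{123}p_{34}&0,1,2&(7-k,k+2,1)&DY\\
8&p_{12}p_{234}&0,1,2&(7-k,k+2,1)&DX\\
9&p_{123}p_{234}&0,1,2&(6-k,k+2,2)&D^2\\
10&\Omega&0&(8,1,1)&DB
\end{array}
\]
In Lines $6$--$10$, the vector $\Theta f$ is itself a basis monomial.
\end{proposition}

\begin{proof}
For arbitrary $a,b,c$, our substitution kills $p_{1234}$. It makes
$p_{12},p_{123},p_{124},\Omega$ divisible by $\xi$ and
$p_{34},p_{134},p_{234},\Omega$ divisible by $\eta$. So, if $\Theta f\neq0$, then
$f$ has at most one factor from each of these two lists.

If $p_{124}$ occurs, then \eqref{pairs} excludes $p_3$, $p_{13}$ and $p_{23}$. The
index $3$ then occurs at most once, whereas it must occur three times. So $p_{124}$
does not occur. Symmetrically, neither does $p_{134}$. This leaves the ten listed
possibilities for the product $g$ of the factors from the two lists.

The other factors are among the $p_i$ and $p_{13},p_{14},p_{23},p_{24}$. For these,
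\eqref{pairs} says exactly that their product is some $R_k$, with $k=0$ if
$g=\Omega$. The values are read off from the formulae above. For example, the
coefficient of $\xi\eta$ in $p_2p_3p_{23}^2$ is $B^2+2BX+2BY+2XY=3B^2+2XY$.

In Lines $6$--$10$, the factor $g$ already supplies $\xi\eta$. So $\Theta f$ is
obtained by replacing the indices $2$ and $3$ in $R_k$ by $1$ and $4$, respectively,
and by the substitutions $p_{34}\mapsto p_{24}$, $p_{123},p_{234}\mapsto p_{124}$
and $\Omega\mapsto p_2p_{124}$ in $g$. The result avoids \eqref{pairs}.
\end{proof}

For $x\in S_{10}$, put $K_x=\ton_NL_{w_0x^{-1}}$. If $K_x\neq0$, let $f_x$ be the
basis monomial which corresponds to $K_x$ in its component. Since
$\tT(L_{w_0x^{-1}})=\tP_x$, the tableau $\tP_x$ is the standardization $\tS(f_x)$
of the tableau of $f_x$. By Subsection~\ref{s2.5}, we have $\Theta K_x\neq0$ if and
only if $\Theta f_x\neq0$. Lemmata~\ref{dual} and \ref{small} now give
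\begin{equation}\label{support}
\theta_xL_d\neq0\quad\Longleftrightarrow\quad
\tP_x=\tS(f)\text{ for some }f\text{ in Proposition~\ref{table}}.
\end{equation}
In Lines $1$, $2$ and $4$, the row words of $\tS(f)$ are, respectively,
\begin{equation}\label{words}
11111\,2^k1^{5-k},\qquad 11211\,2^k1^{5-k},\qquad 112113\,2^k1^{4-k}.
\end{equation}
In Line $5$, the row word is $1111121131$ for $k=0$ and $1111122232$ for $k=3$.

\subsection{Proof of Theorem~\ref{main}\eqref{ma}}\label{s5.4}

Suppose that $[\theta_xL_d]=[\theta_yL_d]\neq0$ with $x\neq y$. By
Lemmata~\ref{dual} and \ref{small}, we have $[\Theta K_x]=[\Theta K_y]\neq0$. The
composition factors of maximal type of $\Theta K_x$ lie in the component of $K_x$.
Hence $K_x$ and $K_y$ lie in the same component. It follows that $x\sim_Ly$, that
$f_x\neq f_y$, and that $\Theta f_x=\Theta f_y$.

Only two entries of the table have both the same type and the same value. They are
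those in Lines $4$ and $5$ with $k=0$. So $x$ and $y$ have the hook shape $(8,1,1)$,
and we may assume that $\Des_L(x)=\{2,5\}$ and $\Des_L(y)=\{5,8\}$, where we write
$i$ for $s_i$.

A standard tableau of hook shape is determined by its descent set, and a star
operation moves one descent by one step. We apply Lemma~\ref{star} repeatedly to
the pairs $(d,x)$ and $(d,y)$. Below we list the first element of each pair, in
one-line notation with values $0,\dots,9$, and the left descent set of the second.
\[
\begin{array}{ll|ll}
5628901734&\{2,5\}\quad&\quad5628901734&\{5,8\}\\
5682901734&\{3,5\}&\quad5628907134&\{5,7\}\\
5689201734&\{4,5\}&\quad5628970134&\{5,6\}\\
5689021734&\{4,6\}&&\\
5680921734&\{5,6\}&&
\end{array}
\]
As $x\sim_Ly$, both $x$ and $y$ are transformed into the same element $u$. We obtain
\begin{equation}\label{hook}
\hat C_{w}C_u=\hat C_{w'}C_u\neq0,
\end{equation}
where $w\neq w'$ have shape $(4,4,2)$ and $\Des_L(u)=\{i,i+1\}$ with $i=5$.

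Neither $w$ nor $w'$ has three consecutive right descents. So Lemma~\ref{star}
applies to both sides of \eqref{hook} and changes $\Des_L(u)$ to $\{i,i+2\}$. By
\eqref{nonzero}, the new $w$ and $w'$ still have the descent $i$. Thus the lemma
applies once more and gives $\{i+1,i+2\}$. Similarly, we can decrease $i$. Star
operations are bijections, so $w$ and $w'$ remain different. We may therefore
assume that $\Des_R(u)=\{i,j\}$ for some $j>i$. Then
\[
u=s_is_{i+1}s_i\,s_{i+2}\cdots s_j\qquad\text{and}\qquad
C_u=C_{s_is_{i+1}s_i}C_{s_{i+2}}\cdots C_{s_j},
\]
the latter because the factors have disjoint supports.

If $s$ and $t$ are adjacent, then right multiplication by $C_t=1+t$ is injective on
$\{h\in\mathbb{Z}W:hs=h\}$. Indeed, $hs=h$ and $ht=-h$ imply $-h=hsts=htst=h$. So we
can cancel $C_{s_j},\dots,C_{s_{i+2}}$ in \eqref{hook}. This leaves
$[\tout_\nu\ton_\nu L_w]=[\tout_\nu\ton_\nu L_{w'}]\neq0$, where
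$W_\nu=\langle s_i,s_{i+1}\rangle$. By Subsection~\ref{s2.4}, we get $w=w'$, a
contradiction.\qed

\subsection{Proof of Theorem~\ref{main}\eqref{mb}}\label{s5.5}

Let $\tS$ and $\tS'$ be the standard tableaux with row words $1121132221$ and
$1111122232$. They come from Lines $4$ and $5$ with $k=3$. Their descent sets are
$\{2,5\}$ and $\{5,8\}$.

Let $\theta$ be the following sequence of moves, read from top to bottom and from
left to right. We apply it to the code of $L_d$ and to the row word of $\tS$.
\begin{equation}\label{chain}
\begin{array}{l|l|l}
&(1,1,2,1,1,3,2,2,3,2)&(1,1,2,1,1,3,2,2,2,1)\\
\mm_5,\mm_2,\ms_2&(1,1,12,13,2,2,3,2)&(1,1,12,13,2,2,2,1)\\
\mr_3&(1,1,1,2,2,3,2)&(1,1,1,2,2,2,1)\\
\mm_3&(1,1,12,2,3,2)&(1,1,12,2,2,1)\\
\ms_3,\mm_2&(1,12,12,3,2)&(1,12,12,2,1)\\
\ms_1,\ms_2,\mm_3&(12,12,13,2)&(12,12,12,1)\\
\ms_3&(12,12,3,12)&(12,12,1,12)
\end{array}
\end{equation}
Let $\theta'$ be the following sequence, applied to the code of $L_d$ and to the row
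word of $\tS'$.
\[
\begin{array}{l|l|l}
&(1,1,2,1,1,3,2,2,3,2)&(1,1,1,1,1,2,2,2,3,2)\\
\mm_8,\mm_5,\ms_6&(1,1,2,1,13,23,2,2)&(1,1,1,1,12,23,2,2)\\
\mr_5&(1,1,2,1,3,2,2)&(1,1,1,1,2,2,2)\\
\mm_4,\ms_4,\ms_5&(1,1,2,3,2,12)&(1,1,1,2,2,12)\\
\mm_3,\ms_3&(1,1,2,23,12)&(1,1,2,12,12)\\
\mm_2,\ms_1&(12,1,23,12)&(12,1,12,12)
\end{array}
\]
In each case one set $123$ has been omitted, so the final contents are
$\nu=(2,2,1,2,3)$ and $\nu'=(2,1,2,2,3)$. The point is that the tableaux of
$\theta L_d$ and $\theta'L_d$ have the same standardization. Thus
\[
\theta L_d\cong\ton_\nu L_w\qquad\text{and}\qquad\theta'L_d\cong\ton_{\nu'}L_w,
\]
where $w$ is the element of the right cell of $d$ for which $\tQ_w$ has row word
$1212312123$.

Consider $F_2:\cO_\nu\to\cO_{\nu'}$. We have
$\tout_{\nu'}F_2\ton_\nu\cong\theta_{w_{\nu'}}\theta_{s_3}$, since both projective
functors send the class of the dominant Verma module to $(1+s_3)C_{w_{\nu'}}$. The
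module $F_2\theta L_d$ has simple top by (F1). Also, $F_2$ takes the code
$(12,12,1,12)$ to $(12,1,12,12)$. Hence Lemma~\ref{ident} applies to both
$F_2\theta$ and $\theta'$. It provides $x$ and $y$ with $\tP_x=\tS$ and
$\tP_y=\tS'$. By \eqref{support}, the modules $\theta_xL_d$ and $\theta_yL_d$ are
non-zero. Therefore
\[
\theta_xL_d\cong\theta_{w_{\nu'}}\theta_{s_3}L_w
\qquad\text{and}\qquad
\theta_yL_d\cong\theta_{w_{\nu'}}L_w.
\]
All four modules are indecomposable and self-dual as graded modules, so these
isomorphisms can be chosen of degree zero.

Since $s_3\in\Des_R(w)$, there is a surjection $\theta_{s_3}L_w\to L_w$ of degree
one. Applying the exact functor $\theta_{w_{\nu'}}$, we get a surjection
$\theta_xL_d\to\theta_yL_d$ of degree one. Now Lemma~\ref{obstr}, with $s=s_2$ and
$t=s_8$, shows that $d$ is Kostant negative.\qed

\subsection{Proof of Theorem~\ref{main}\eqref{mc}}\label{s5.6}

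Let $\theta_xL_d\neq0$, so that $f_x$ occurs in Proposition~\ref{table}.

We first note that $\theta_xL_d$ is indecomposable provided that $\Theta K_x$ has
simple top. Indeed, $L_{d'}$ has type $(4,4,2)$ and $\Theta\ton_NL_{d'}\neq0$ by
Lemma~\ref{small} and \eqref{nonzero}. So Lemma~\ref{ident}, applied to
$\Theta\ton_N$ and $u=d'$, gives $\mathbf{KM}(d',w_0x^{-1})$, and we can
use \eqref{kmdual}.

{\bf Case~1.} Lines $6$--$10$. Here $\Theta K_x$ has exactly one composition factor
in the component of $K_x$. Hence its top is simple.

{\bf Case~2.} Line $1$ with $k\geq3$. Write $K=K_x$ and $f_x=p_{23}^3h$, where $h$
is a monomial in $p_1$, $p_4$ and $p_{14}$. Both $E_1^{(3)}K$ and $F_3^{(3)}K$ are
simple. We claim that $G:=E_1^{(2)}F_3^{(2)}K$ has simple top
$K_0:=\tilde e_1^2\tilde f_3^2K$.

Let $L$ be simple, and let $Z$ be the image of a non-zero map
$F_3^{(2)}K\to F_1^{(2)}L$. Then $Z$ has top $\tilde f_3^2K$ and socle
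$\tilde f_1^2L$. The functor $F_3$ does not kill the top, so $F_3Z\neq0$. As $F_3$
commutes with $F_1$, we get $F_3L\neq0$, and then $F_3$ does not kill the socle
either. The module $F_3L$ is simple because $L$ has content $(4,1,1,4)$. Now $F_3Z$
is a quotient of the semisimple module $F_3F_3^{(2)}K\cong(F_3^{(3)}K)^{\oplus3}$.
It is also a submodule of $F_1^{(2)}F_3L$, which has simple socle. So $F_3Z$ is
simple, and therefore $Z$ is simple. Thus $L\cong K_0$ and our map is unique up to a
scalar. The claim follows by adjunction.

Using $p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$, we compute
\[
E_1^{(2)}F_3^{(2)}f_x=(9p_{14}p_{23}+6p_{12}p_{34})p_{14}h,\qquad
\Theta f_x=6p_{12}p_{24}p_{14}h.
\]
By (F1), we have $[G:K_0]\geq9$, so $K_0$ corresponds to $p_{23}p_{14}^2h$. The only
possible simple quotient of $\Theta K=E_2G$ is the module $K_1$ which corresponds to
$p_{12}p_{24}p_{14}h$. Since
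$F_2(p_{12}p_{24}p_{14}h)=(p_{14}p_{23}+2p_{12}p_{34})p_{14}h$, we obtain
\[
\dim\Hom(\Theta K,K_1)=\dim\Hom(G,F_2K_1)\leq[F_2K_1:K_0]=1.
\]
So $\Theta K$ has simple top.

{\bf Case~3.} Line $1$ with $k\leq2$, and Lines $2$ and $4$. By Lemma~\ref{ident},
it suffices to give a sequence of moves which applies to the code of $L_d$ and takes
the row word in \eqref{words} to a code consisting of the sets $1$ and $12$. For
Line $4$, use the first $k+2$ groups of moves in \eqref{chain}. For Line $1$ (on the
left) and Line $2$ (on the right), use the moves below, down to the given value of
$k$. We show their effect on the code of $L_d$.
\[
\begin{array}{c|ll|ll}
k=0&&(1,1,2,1,1,3,2,2,3,2)&\mm_2&(1,12,1,1,3,2,2,3,2)\\
k=1&\mm_5&(1,1,2,1,13,2,2,3,2)&\mm_4&(1,12,1,13,2,2,3,2)\\
k=2&\ms_5,\mm_4&(1,1,2,13,12,2,3,2)&\ms_4,\mm_3&(1,12,13,12,2,3,2)\\
k=3&&&\ms_1,\ms_2,\ms_3,\mm_4&(12,13,12,12,3,2)
\end{array}
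\]
On the words in \eqref{words}, each step from $k-1$ to $k$ merges the next letter $2$
with a letter $1$, as required.

{\bf Case~4.} Lines $3$ and $5$. Here $\tS(f_x)$ has the descent $8$ but not the
descent $2$. The diagram automorphism fixes $L_d$ and replaces $x$ by $w_0xw_0$,
which does not have $s_8$ as a left descent. So $w_0xw_0$ falls under one of the
previous cases.\qed

\subsection{Proof of Corollary~\ref{alln}}\label{s5.7}

Call $u$ {\em separating} if the non-zero elements $\hat C_yC_u$, for varying $y$,
are pairwise different. By Lemma~\ref{dual}, an element $w$ satisfies \eqref{K4} if
and only if $w^{-1}w_0$ is separating. So $d'$ is separating in $S_{10}$.

We claim that a separating element $u$ of a Young subgroup $W_\nu$ is also
separating in $W$. Write $y=y_1y_2$, with $y_1$ shortest in $yW_\nu$ and
$y_2\in W_\nu$. Let $\hat C^\nu$ denote the dual basis for $W_\nu$. Kazhdan--Lusztig
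polynomials within one coset agree with those for $W_\nu$. Hence $\hat C_yC_u$
equals $y_1\hat C^\nu_{y_2}C_u$ plus terms supported on cosets which are strictly
higher in the Bruhat order. If $\hat C_yC_u\neq0$, then $u^{-1}\leq_Ly$. By
\cite{Ge}, this implies $u^{-1}\leq_Ly_2$ in $W_\nu$, so that
$\hat C^\nu_{y_2}C_u\neq0$. Thus $\hat C_yC_u$ determines first $y_1$ and then
$y_2$, which proves the claim.

Now view $S_{10}$ as a Young subgroup of $S_n$, placed in the middle if $n$ is even.
Let $w_0$ be the longest element of $S_n$ and put $d_n=d'w_0$. By
Theorem~\ref{main}\eqref{mb} and \cite[Theorem~1.1]{Ka}, the element $d_n$ is
Kostant negative. The element $d_n^{-1}w_0=w_0d'w_0$ is a copy of $d'$ in a Young
subgroup, so $d_n$ satisfies \eqref{K4}. For even $n$, the element $d_n$ is an
involution. For odd $n$, we pass to the involution in its left cell and use the
first item of Subsection~\ref{s3.2}.\qed

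\subsection{Comparison to previously known results}\label{s5.8}

The argument for fully commutative involutions in \cite[Section~4]{KoM} uses that
the top of $\theta_xL_d$ always lies in degree $-\mathbf{a}(x)$, where $\mathbf{a}$
is Lusztig's function. This property fails in our example. For the element $x$ of
Subsection~\ref{s5.5}, we have $\mathbf{a}(x)=\ell(w_{\nu'})=6$, while the top lies
in degree $-7$.

We do not know whether there are counterexamples in $S_8$ or $S_9$, nor whether
\eqref{K1} always implies \eqref{K3} and \eqref{K4}. The classification of all
Kostant positive permutations remains open.

\section{Asymptotic results}\label{s6}

\subsection{Main asymptotic result}\label{s6.1}

By a {\em Dyck word} we mean a word with $k$ letters $2$ and $k$ letters $3$ in
which no prefix has more letters $3$ than $2$. Their number is the Catalan number
$\mathrm{Cat}_k$. Let $\mathbf{u}_k$ be the number of those which do not contain
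$2323$ as a consecutive subword.

\begin{theorem}\label{asym}
Let $\mathbf{p}_{n,k}$ be the proportion of Kostant positive elements among the
elements of $S_n$ of shape $(n-2k,k,k)$. Then, for each $k\geq2$,
\[
\limsup_{n\to\infty}\mathbf{p}_{n,k}\leq\frac{\mathbf{u}_k}{\mathrm{Cat}_k}.
\]
The right hand side equals $\frac12$ for $k=2$ and tends to $0$ as $k\to\infty$. In
particular, Conjecture~\ref{cA} is false.
\end{theorem}

\subsection{Sparse tableaux}\label{s6.2}

Call a standard tableau of shape $(n-2k,k,k)$ {\em sparse} if, in its row word, each
letter $2$ or $3$ is immediately preceded by a letter $1$. Deleting all letters $1$
leaves a Dyck word $t_1\dots t_{2k}$. The next statement says that the Kostant
negative pattern $2143$ from \cite{CM1} cannot be removed by adding a long first row.

\begin{proposition}\label{sparse}
If $\tQ_w$ is sparse and $t_jt_{j+1}t_{j+2}t_{j+3}=2323$ for some $j$, then $w$ is
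Kostant negative.
\end{proposition}

\begin{proof}
By left cell invariance, we may assume that $w$ is an involution. For
$i\in\{j,j+2\}$, let $\tS_i$ be the standard tableau whose row word is obtained from
that of $\tQ_w$ by changing each letter $3$, other than $t_{i+1}$, to $2$.

Let $q_1<\dots<q_{2k}$ be the entries outside the first row of $\tQ_w$. Let $z$ be
the permutation obtained by reading the rows of $\tQ_w$ from the bottom row to the
top row. Then $\tP_z=\tQ_w$, and $q_{i+1}$ precedes $q_i$ in $z$. Let $z_i$ be the
permutation $q_1\dots q_{i-1}q_{i+1}q_iq_{i+2}\dots q_{2k}$ followed by the first
row. Then $\tP_{z_i}=\tS_i$. Each pair of values inverted in $z_i$ is inverted in
$z$. So $z_i$ is below $z$ in the right weak order, and
$z_i\leq_Rz\sim_Rw^{-1}$. By \eqref{nonzero}, we have $\theta_xL_w\neq0$ whenever
$\tP_x=\tS_i$.

Using moves $\mm$ and $\ms$, bring the code of $L_w$ to the form
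$(1t_1,\dots,1t_{2k},1,\dots,1)$. Then apply $\mr_i$ and shift the resulting set $1$
to the right, past all sets with two elements. This deletes $1t_i$ and $1t_{i+1}$
from the code, so the outcome is the same simple module for $i=j$ and for $i=j+2$.
The same moves take the row word of $\tS_i$ to $(12,\dots,12,1,\dots,1)$. By
Lemma~\ref{ident}, there are $x$ and $y$ with $\tP_x=\tS_j$, $\tP_y=\tS_{j+2}$ and
$\theta_xL_w\cong\theta_yL_w\neq0$. As $x\neq y$, the claim follows from
\cite[Proposition~8.14]{KMM}.
\end{proof}

\subsection{Proof of Theorem~\ref{asym}}\label{s6.3}

All left cells of a given shape have the same size, so it suffices to count
recording tableaux. There are at most $\mathrm{Cat}_k\binom{n}{2k}$ of them. Each
Dyck word comes from exactly $\binom{n-2k}{2k}$ sparse tableaux. By
Proposition~\ref{sparse},
\[
1-\mathbf{p}_{n,k}\geq\Big(1-\frac{\mathbf{u}_k}{\mathrm{Cat}_k}\Big)
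\binom{n-2k}{2k}\Big/\binom{n}{2k}.
\]
The quotient of the binomial coefficients tends to $1$, which gives the bound. For
$k=2$, the Dyck words are $2233$ and $2323$. In general, cutting a word into blocks
of length four shows that $\mathbf{u}_k\leq4\cdot15^{k/2}$. On the other hand,
$\mathrm{Cat}_k\geq4^k/((k+1)(2k+1))$. As $\sqrt{15}<4$, the quotient tends
to $0$.\qed

\section{The indecomposability conjecture}\label{s7}

\subsection{Canonical bases}\label{s7.1}

Let $\mathbf{B}$ be the canonical basis, specialized at $1$, of the algebra $U^-$
generated by the $F_j\in\mathfrak{gl}_m$. Let $v_\lambda$ be the highest weight
vector of $V(\lambda)$, and let $\langle\,,\rangle$ be the contravariant form. We
need the following known facts.
\begin{itemize}
\item The anti-automorphism $\sigma$ of $U^-$ which fixes all $F_j$ preserves
$\mathbf{B}$, see \cite[Theorem~14.4.3]{Lu}.
\item For $b\in\mathbf{B}$, we have $bv_\lambda=0$ if and only if
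$b\in U^-F_j^{\lambda_j-\lambda_{j+1}+1}$ for some $j$. The non-zero $bv_\lambda$
form the canonical basis of $V(\lambda)$, see \cite[Theorem~14.4.11]{Lu}.
\item Let $b^+$ be the image of $b\in\mathbf{B}$ under $F_j\mapsto E_j$. On each
weight space of $(\mathbb{C}^m)^{\otimes n}$, it acts either as zero or as an element
of the Kazhdan--Lusztig basis of the Schur algebra, see \cite{SV} and also
\cite[Section~3]{LW}. By \cite{BG}, in the latter case it is induced by a projective
functor $\theta:\cO_\nu\to\cO_{\nu'}$ such that
$\tout_{\nu'}\theta\ton_\nu\cong\theta_x$, where $x$ is longest in
$W_\nu xW_{\nu'}$.
\end{itemize}

\subsection{Decomposable translations}\label{s7.2}

\begin{theorem}\label{dec}
For every $n\geq135$, there are $x,y\in S_n$ such that $\theta_xL_y$ is non-zero and
decomposable. In particular, Conjecture~\ref{cI} is false.
\end{theorem}

\begin{proof}
By \cite{MW}, after passing to inverses, there are $u\sim_Ru'$ in $S_{16}$ with
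$\mu(u,u')=5$. Star operations on the right preserve $\mu$ and right cells. Together
with descent sets, they distinguish left cells, see \cite[Sections~4 and 5]{KL}. So
we may assume that there is some $s_i\in\Des_R(u')\setminus\Des_R(u)$. Conjugating by
$w_0$ if necessary, we may also assume that $i\neq1$. Take $m=16$. Then $F_iL_{u'}$
is simple and
\[
[E_iF_iL_{u'}:L_u]=[\theta_{s_i}L_{u'}:L_u]=\mu(u,u')=5.
\]
Let $\lambda$ be the type of $L_u$. Choose $b,b'\in\mathbf{B}$ such that $bv_\lambda$
and $b'v_\lambda$ are the canonical basis vectors dual to $L_u$ and $F_iL_{u'}$. Then
$b'$ has coefficient $5$ in $F_ib$. Therefore $\sigma(b')$ has coefficient $5$ in
$\sigma(b)F_i$.

Choose a partition $\Lambda=(\Lambda_1,\dots,\Lambda_{16})$ of $n$ such that
$\Lambda_i-\Lambda_{i+1}=2$ and $\Lambda_j-\Lambda_{j+1}\geq1$ for all $j<16$. This
is possible: the smallest such partition has size $120+i\leq135$, and its first part
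can be increased freely. The weight of $b'v_\lambda$ is $(1^{i-1},0,2,1^{15-i})$,
and weights of $V(\lambda)$ have no negative entries. Hence
$b'\notin F_j^{\Lambda_j-\Lambda_{j+1}+1}U^-$ for all $j$. It follows that
$\sigma(b')v_\Lambda\neq0$.

We now work in the parabolic category $\cO^{\mathfrak p}$ for $\mathfrak{gl}_n$,
where the blocks of the Levi factor of $\mathfrak p$ have as their sizes the column
lengths of $\Lambda$. Its simple objects are given by the words which increase
strictly along each block. Exactly one such word has content $\Lambda$, and none has
a higher content. So the corresponding simple module $K$ is both projective and
injective in $\cO^{\mathfrak p}$, and it is the highest element of a component of
type $\Lambda$. By (F1), the projective-injective module $P=F_iK$ has simple top and
socle $K_0=\tilde f_iK$, and $[P:K_0]=2$.

Let $L$ be the simple module in this component which is dual to
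$\sigma(b')v_\Lambda$, and let $\nu$ be its content. We have
\[
\langle b^+[L],F_iv_\Lambda\rangle=\langle[L],\sigma(b)F_iv_\Lambda\rangle=5.
\]
So the functor $\theta:\cO_\nu\to\cO_{\nu'}$ which induces $b^+$ satisfies
$[\theta L:K_0]=5$. The module $K_0$ is the only element of the component with
content $\nu'$. Hence both the top and the socle of $\theta L$ are sums of copies of
$K_0$. In particular, $\theta L$ is the sum of the images of all maps
$P\to\theta L$.

If one of these maps is injective, then $P$ is a direct summand of $\theta L$, and
it is a proper one since $2<5$. Otherwise, each non-zero image contains $K_0$ exactly
once, both as its top and as its socle, and so it is simple. In this case
$\theta L\cong K_0^{\oplus5}$. Thus $\theta L$ is decomposable in both cases.

Finally, write $L=\ton_\nu L_y$ and $\tout_{\nu'}\theta\ton_\nu\cong\theta_x$. Then
$\theta_xL_y\cong\tout_{\nu'}\theta L$. This module is decomposable, because
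$\tout_{\nu'}$ does not kill any non-zero module.
\end{proof}

\end{document}
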